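\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}

\newtheoremstyle{caps}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{capsrm}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{caps}
\newtheorem*{main}{Theorem}
\newtheorem{prop}{Proposition}
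\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{\alph{lem}}
\theoremstyle{capsrm}
\newtheorem{rem}{Remark}
\renewcommand{\therem}{\Alph{rem}}
\numberwithin{equation}{section}

\begin{document}
\title{On the projective class group of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent The projective class group $\Cl(\Z G)=\tilde K_0(\Z G)$ of a finite group $G$ receives the finiteness obstructions of topology and the classes of tame rings of integers. This paper determines it when
\begin{itemize}
\item[] $p$ is a prime number, $2$ included, and $G$ is a finite $p$-group.
\end{itemize}
Only the $p$-part $\cC=\Cl(\Z G)\otimes\Z_p$ is in question, because the kernel $D(\Z G)$ of the surjection onto the class group of a maximal order is a $p$-group [CR, \S50].

\medskip\noindent Let $\mu\subset\mathbb{C}^\times$ be the group of $p$-power roots of unity. Put $\zeta_n=\exp(2\pi i/p^n)$, $F_n=\Q(\zeta_n)$,
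$$\Omega=\Gal(\Q(\mu)/\Q)=\Gal(\Q_p(\mu)/\Q_p)=\{\sigma_a:a\in\Z_p^\times\},\qquad\Lambda=\Z_p[[\Omega]],$$
and write a bar for the action of $\sigma_{-1}$. The answer is given in terms of three $\Lambda$-lattices:
\begin{itemize}
\item[] $T=T(G)$, the free $\Z_p$-module on the conjugacy classes of $G$, with $\sigma_ag=g^a$,
\item[] $R=\Map(\Irr(G),\Z_p)$, with $(\sigma b)(\chi)=b(\sigma\chi)$,
\item[] $W=\{b\in R: b+\bar b\text{ is fixed by }\Omega\}$.
\end{itemize}
If $g\in G$ has the eigenvalues $\exp(2\pi it_1),\dots,\exp(2\pi it_d)$, $0\le t_j<1$, in a representation with character $\chi$, set
$$\beta(g)(\chi)=\sum_j\bigl(t_j-\tfrac12\bigr),\qquad
\kappa(g)(\chi)=\#\bigl\{j:t_j\in\{\tfrac1p,\tfrac1{p^2},\tfrac1{p^3},\dots\}\bigr\}.$$
Extend $\beta$ and $\kappa$ linearly to $T$ and put
$$T_0=\{x\in T:\beta(x)\in R\},\qquad S=\beta(T_0),\qquad N=\kappa(T).$$
Then $S\subseteq W$, since $-\beta(g)(\chi)-\beta(g)(\bar\chi)$ is the multiplicity of the eigenvalue $1$.

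\medskip\noindent For $p=2$, let $\Irr^s(G)$ be the set of irreducible characters with Frobenius--Schur indicator $-1$. For odd $p$, let $\omega$ be the Teichm\"uller character, $\ep_k\in\Lambda$ the idempotent of $\omega^k$, and $\ep=1-\ep_0-\ep_1$. Let $X$ be the Galois group of the maximal abelian pro-$p$ extension of $\Q(\mu)$ unramified outside $p$, and $\xi\in\ep X$ the image of the explicit sequence of local units defined in \S4. For even $k\not\equiv0\bmod p-1$, let $L_k\in\ep_k\Lambda$ be the element with $\psi(L_k)=L_p(1,\psi)$ for all characters $\psi$ of $\Omega$ of finite order with $\psi(\ep_k)=1$ [Ws, Theorem 7.10]. None of $X,\xi,L_k$ depends on $G$.

\begin{main}
Let $G$ be a finite $p$-group.
\begin{enumerate}
\item If $p=2$, then
$$\cC\simeq\bigl(W\oplus\Map(\Irr^s(G),\F_2)\bigr)\big/\bigl\{(\beta(x),\ \kappa(x)|_{\Irr^s(G)}\bmod2):x\in T_0\bigr\}.$$
\item If $p$ is odd, then
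$$\cC\simeq(\ep_0+\ep_1)(W/S)\ \oplus\ (\ep X\otimes_\Lambda R)/(\xi\otimes N).$$
\item If $p$ is odd and does not divide the class number of $\Q(\zeta_1+\zeta_1^{-1})$, then
$$\cC\simeq W/S\ \oplus\bigoplus_{\substack{2\le k\le p-3\\ k\ \mathrm{even}}}\ep_kR/(\ep_kN+L_kR).$$
The $k$-th summand vanishes unless $p$ divides the Bernoulli number $B_k$. In particular, $\cC\simeq W/S$ for odd regular $p$.
\end{enumerate}
\end{main}

\noindent The hypothesis in 3.\ is Vandiver's conjecture for $p$, which holds for $p<2^{31}$ [HHO]. Parts 1.\ and 2.\ are unconditional. They show, for example, that $\Cl(\Z G)$ depends only on the character table of $G$ with its power maps. Some arithmetic input like $X$ cannot be avoided: for $|G|=p$, Rim's theorem says that $\Cl(\Z G)$ is the ideal class group of $F_1$.

\medskip\noindent The problem of computing $\Cl(\Z G)$ for $p$-groups has a long history, surveyed in [O3] and [CR, Chapter 6]. Cyclic groups were studied by Galovich [Ga], Kervaire and Murthy [KM], Ullom [Ul] and Oliver [O1], abelian groups by Fr\"ohlich [Fr1], and dihedral and quaternion $2$-groups in [FKW]. For general $G$ the closest work is that of Oliver [O2] and of Oliver and Taylor [OT]. The former identifies $D(\Z G)^+$ with the cokernel of Artin induction for odd regular $p$; this is our summand $\ep_0(W/S)$. The latter uses logarithms to describe $D(\Z G)$ additively, and gives a formula for its order when $p=2$. For $p=2$ and for regular $p$ one has $\cC=D(\Z G)$, and there the \textsc{Theorem} contributes a closed form for such a description. At irregular primes $\cC$ is larger than $D(\Z G)$ and depends on $L$-values. As far as we know, it has not been described before for a general $p$-group, although any single class group can be computed by an algorithm [BB].

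\medskip\noindent The proof is divided into five propositions, which we now state. For a number field $F\subset\Q(\mu)$, let $U_F$ be the group of principal units of the field $F\otimes\Q_p$, let $E_F\subseteq U_F$ be the image of $\mathcal O_F^\times\otimes\Z_p$, and let $A_F$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ which is unramified at all places, finite or infinite, not above $p$. Class field theory gives the exact sequence
$$0\to U_F/E_F\to A_F\to\Cl(F)\otimes\Z_p\to0.$$
For $\chi\in\Irr(G)$ with $F=\Q(\chi)$, put $A_\chi=U_F/E_F^2$ if $p=2$ and $\chi\in\Irr^s(G)$, and $A_\chi=A_F$ otherwise. Let $A=\prod_\chi A_\chi$, with $\chi$ running through representatives of the $\Omega$-orbits. Finally, let $K(G)$ be the image of $1+\rad(\Z_pG)$ in $K_1(\Z_pG)$. An element $u\in K(G)$ has determinants $\Det u(\chi)\in U_{\Q(\chi)}$. We start from Fr\"ohlich's description of the class group, in the form of

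\begin{prop}
$\cC\simeq A/D$, where $D$ is the image of $\Det K(G)$ in $A$.
\end{prop}

\noindent The group $D$ is made additive by the integral logarithm of Oliver and M.\,J.~Taylor,
$$\Gamma=(1-\tfrac1p\Phi)\Log:K(G)\to T.$$
Here $\Phi(g)=g^p$, and $\Log u\in\Q_p\otimes T$ is defined by $\chi(\Log u)=\log\Det u(\chi)$ for all $\chi$. For a function $\varphi$ on $\mu$, let $\varphi[g](\chi)$ be the sum of its values on the eigenvalues of $g$ in $\chi$, and extend linearly to $\varphi[x]$, $x\in T$. Thus $\beta(x)=B[x]$ and $\kappa(x)=J[x]$, where $B(\exp 2\pi it)=t-\frac12$ for $0\le t<1$ and $J$ is the indicator function of $\{\zeta_1,\zeta_2,\dots\}$. Call $\varphi$ a \emph{distribution} if $\sum_{\eta^p=\zeta}\varphi(\eta)=\varphi(\zeta)$ for all $\zeta\in\mu$. The function $B$ is one.

\begin{prop}
$\Gamma(K(G))=T_0$. For each distribution $\varphi:\mu\to\Q_p$ there is a $\Q_p$-linear form $\theta_\varphi$ on $\Q_p(\mu)$ with $\theta_\varphi(\zeta)=\varphi(\zeta)-\frac1p\varphi(\zeta^p)$, and
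$$\theta_\varphi(\log\Det u(\chi))=\varphi[\Gamma u](\chi)\qquad\text{for all }u\in K(G)\text{ and all }\chi.$$
\end{prop}

\noindent The form $\theta=\theta_B$ makes $A$ additive as well. We identify a function $b:\Gal(F/\Q)\to\Z_p$ with $\sum b(\sigma)\sigma^{-1}\in R_F=\Z_p[\Gal(F/\Q)]$, and let $W_F$ consist of the $b$ for which $b+\bar b$ is constant. So $R=\prod_\chi R_{\Q(\chi)}$ and $W=\prod_\chi W_{\Q(\chi)}$. For $u\in U_F$ define $\Theta_F(u)(\sigma)=\theta(\log\sigma u)$.

\begin{prop}
$\Theta_F$ induces a $\Lambda$-homomorphism $A_F\to W_F$, which is bijective if $p=2$. If $p$ is odd and $F=F_n$, $n\ge0$, it is bijective on the $\ep_0$- and $\ep_1$-parts, and under Vandiver's conjecture also on the whole minus part.
\end{prop}

\noindent For a cyclotomic field this is a version of Iwasawa's description of local units by the Stickelberger ideal [Iw]. Two pieces of $A$ are invisible to $\Theta$. The first is the group of signs at the symplectic characters, for which we prove a congruence between determinants and the integral logarithm.

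\begin{prop}
Let $p=2$ and let $F$ be real. There is a homomorphism $s_F:U_F\to\F_2$ such that
$$s_F(\Det u(\chi))=\kappa(\Gamma u)(\chi)\bmod2$$
for all $2$-groups $G$, all $u\in K(G)$ and all $\chi\in\Irr^s(G)$ with $\Q(\chi)=F$. Moreover, $u\mapsto(\Theta_F(u),\,\sigma\mapsto s_F(\sigma u))$ is an isomorphism $U_F/E_F^2\to W_F\oplus\Map(\Gal(F/\Q),\F_2)$.
\end{prop}

\noindent The second piece comes from the irregularity of $p$. It is governed by the same map $\kappa$.

\begin{prop}
Let $p$ be odd. There is an isomorphism $\ep X\otimes_\Lambda R\to\ep A$ taking $\xi\otimes N$ onto $\ep D$. Under Vandiver's conjecture, $\ep_k(A/D)\simeq\ep_kR/(\ep_kN+L_kR)$ for even $k\not\equiv0\bmod p-1$.
\end{prop}

\noindent The propositions are proved in \S\S1--4 and assembled in \S5.

\medskip\noindent The definition of $\beta$ makes sense for every finite group; up to the shift by $\frac12\chi(1)$ it is McCulloh's Stickelberger pairing [Mc2]. In this generality it still gives a class number formula. For a module $M$ with an action of complex conjugation, let $M^-$ be the $(-1)$-eigenspace in $M\otimes\Z[\frac12]$. On $\Cl(\Z G)$ the action is $[P]\mapsto-[P^*]$.

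\begin{thm}
Let $G$ be any finite group. Let $g_1,\dots,g_r$ represent the pairs of distinct, mutually inverse conjugacy classes, and $\chi_1,\dots,\chi_r$ the pairs of distinct, complex conjugate irreducible characters. Then, up to a power of $2$,
$$|\Cl(\Z G)^-|=|G^\ab|\cdot\Bigl|\det\bigl(\beta(g_i)(\chi_j)-\beta(g_i^{-1})(\chi_j)\bigr)_{i,j}\Bigr|.$$
\end{thm}

\noindent For $G$ of prime order this is the evaluation of Maillet's determinant by Carlitz and Olson [CO]. For elementary abelian groups a class number formula of this kind is due to McCulloh [Mc1]; order formulas for other $p$-groups are in [Fr1] and [O3]. Theorem 6 is proved in \S6. An appendix works out the \textsc{Theorem} for elementary abelian groups.

\section{Proofs of Propositions 1 and 2}

We shall use Roquette's theorem in the following form [Ro; Fo]. Every $\chi\in\Irr(G)$ is induced from an irreducible character $\psi$ of a subgroup $H$ such that $\Q(\psi)=\Q(\chi)$ and $H/\ker\psi$ is cyclic or, when $p=2$, possibly dihedral, semidihedral or generalized quaternion. In particular, for odd $p$ every $\Q(\chi)$ is one of the $F_n$, $n\ge0$. If $\chi\in\Irr^s(G)$, then $\psi$ is real-valued but not realizable over $\mathbb R$, so $H/\ker\psi$ is generalized quaternion.

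\medskip\noindent By [Fr2] (see [CR, \S49]), $\Cl(\Z G)$ is the group of finite ideles of the centre $\prod_\chi\Q(\chi)$ of $\Q G$ modulo two subgroups. One consists of the principal ideles which are totally positive at the symplectic $\chi$. The other is the product of the $\Det K_1(\Z_qG)$ over all primes $q$. For $q\ne p$ the order $\Z_qG$ is maximal, so $\Det K_1(\Z_qG)$ is the full group of local units.

Divide by everything except the factor at $p$, and pass to pro-$p$ parts. At a non-symplectic $\chi$ this leaves $A_{\Q(\chi)}$. Symplectic characters occur only for $p=2$. In that case every $F\subset\Q(\mu)$ has odd narrow class number, by Weber's theorem. Hence the totally positive units of a real $F$ are squares, and what is left at a symplectic $\chi$ is $U_F/E_F^2$. This proves Proposition 1. \qed

\begin{lem}\label{T0}
An element $x=\sum c_gg$ of $T$ lies in $T_0$ exactly when $\sum c_g\in2\Z_p$ and $\prod g^{c_g}=1$ in $G^\ab$.
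\end{lem}

\begin{proof}
The value of $\beta(x)$ at the trivial character is $-\frac12\sum c_g$. Suppose that this is integral. Then the class of $\beta(x)(\chi)$ in $\Q_p/\Z_p\simeq\mu$ is $\det_\chi(\prod g^{c_g})$, and every linear character of $G$ is some $\det_\chi$.
\end{proof}

\noindent By Oliver's theorem [O4, Theorem 6.6], the image of $\Gamma$ is defined by the two conditions of Lemma \ref{T0}, and its kernel is the torsion subgroup. So $\Gamma(K(G))=T_0$.

Let $\ell:\mu\to\Q_p(\mu)$ be the unique function with
$$\ell(\zeta)-\tfrac1p\ell(\zeta^p)=\zeta.$$
It commutes with $\Omega$. It is a distribution, because the $p$-th roots of any $\zeta$ have sum $0$. By its definition, $\ell[(1-\frac1p\Phi)y](\chi)=\chi(y)$ for $y\in\Q_p\otimes T$. Therefore
\begin{equation}\label{logdet}
\log\Det u(\chi)=\ell[\Gamma u](\chi).
\end{equation}
As $1-\frac1p\Phi$ is invertible on $\Q_p\otimes T$, we also see that $\ell[x]$ determines $x$.

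The $\Q_p$-linear relations between the elements of $\mu$ are generated by the relations $\sum_{\eta^p=\zeta}\eta=0$. If $\varphi$ is a distribution, the function $\zeta\mapsto\varphi(\zeta)-\frac1p\varphi(\zeta^p)$ respects them, so $\theta_\varphi$ exists. The difference $\delta=\theta_\varphi\circ\ell-\varphi$ satisfies $\delta(\zeta)=\frac1p\delta(\zeta^p)$, whence $\delta(1)=0$ and then $\delta=0$. Applying $\theta_\varphi$ to \eqref{logdet} completes the proof of Proposition 2. \qed

\begin{rem}\label{stable}
Let $p$ be odd. By \eqref{logdet}, $\log\Det K(G)=\ell[T_0]$ is stable under $\Omega$. The kernel of $\log$ on $U_F$ consists of roots of unity and lies in $E_F$. So $D$ is a $\Lambda$-submodule of $A$. Lemma \ref{T0} also shows that $\ep_kT\subseteq T_0$ for $k\not\equiv1\bmod p-1$.
\end{rem}

\section{Proof of Proposition 3}

The map $\Theta_F$ is $\Z_p$-linear and commutes with $\Omega$. The sum $B(\zeta)+B(\zeta^{-1})$ is $-1$ for $\zeta=1$ and $0$ otherwise. So $\theta(\zeta)+\theta(\zeta^{-1})$ is $-1+\frac1p$, $\frac1p$ or $0$ according as $\zeta$ has order $1$, $p$ or $>p$. This is $-(1-\frac1p)$ times the normalized trace of $\zeta$. Hence, for $u\in U_F$,
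\begin{equation}\label{even}
\Theta_F(u)+\overline{\Theta_F(u)}\ \text{ is the constant function }\ -\frac{p-1}{p\,[F:\Q]}\,\log N_{F/\Q}(u).
\end{equation}

\begin{lem}\label{image}
$\Theta_F$ maps $U_F$ into $W_F$ and vanishes on $E_F$. Let $C=\langle g\rangle$ have order $p^n$ and let $\lambda$ be its character with $\lambda(g)=\zeta_n$. Then $\Theta_{F_n}(U_{F_n})$ consists of the functions $\sigma\mapsto\beta(x)(\sigma\lambda)$, $x\in T_0(C)$.
\end{lem}

\begin{proof}
The surjection $\lambda:\Z_pC\to\Z_p[\zeta_n]$ of local rings maps $K(C)$ onto $U_{F_n}$. So the last assertion is Proposition 2 for $C$. It shows that $\theta\circ\log$ is integral on $U_{F_n}$, hence on every $U_F$. Now \eqref{even} gives $\Theta_F(U_F)\subseteq W_F$. If $u$ is a global unit, then $u/\bar u$ and $N_{F/\Q}(u)$ are roots of unity, so $2\Theta_F(u)=0$ by \eqref{even}.
\end{proof}

\noindent As $U_F/E_F$ has finite index in $A_F$, the map $\Theta_F$ extends uniquely to $A_F\to\Q_p\otimes W_F$.

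\begin{lem}\label{gens}
Let $F$ be imaginary of degree $2r$. If $p=2$, then $A_F$ is generated by $r+1$ elements over $\Z_p$. If $p$ is odd, $F=F_n$, and Vandiver's conjecture holds for $p$, then $A_F^-$ is generated by $r$ elements.
\end{lem}

\begin{proof}
Put $E'=\mathcal O_F[\frac1p]^\times$, a group of rank $r$. Kummer theory gives an equivariant exact sequence
$$0\to E'/E'^p\to\Hom(A_F,\mu_p)\to\Cl(\mathcal O_F[\tfrac1p])[p]\to0.$$
For $p=2$ the last term vanishes and the first has dimension $r+1$. For odd $p$ take plus parts. The middle term becomes $\Hom(A_F^-,\mu_p)$, the first has dimension $r$, and the last vanishes because Vandiver's conjecture passes from $F_1$ to $F_n$ [Ws, Corollary 10.6].
\end{proof}

\noindent We now treat three cases.

\medskip\noindent\emph{$F$ lies in the $\Z_p$-extension $\Q_\infty$ of $\Q$.} For $p=2$ this means that $F$ is real. The extension of $F$ with group $A_F$ is a totally real pro-$p$ extension of $\Q$ unramified outside $p$. By the Kronecker--Weber theorem its Galois group over $\Q$ has abelianization $\Z_p$, and so is procyclic. Thus $A_F=\Gal(\Q_\infty/F)\simeq\Z_p$, and $A_F=U_F/E_F$ because $p$ is totally ramified in $\Q_\infty$. Here $W_F$ consists of the constants, and $\Theta_F(1+2p)=-\frac{p-1}{2p}\log(1+2p)$ is a unit. So $\Theta_F$ is bijective.

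For odd $p$ and arbitrary $F$ this settles the $\ep_0$-part, since $\ep_0A_F=A_{F\cap\Q_\infty}$. For even $k\not\equiv0$ we have $\ep_kW_F=0$.

\medskip\noindent\emph{$p=2$ and $F$ is imaginary of degree $2r$.} Then $A_F=U_F/E_F$ and $W_F$ is free of rank $r+1$. By Lemma \ref{gens} it is enough to prove surjectivity. Put $W_F^\circ=\{b:b+\bar b=0\}$.

First let $F=F_n$, $n\ge2$. Lemma \ref{image} with $x=g^5-5g$ shows that the image contains the element $b\in W_F^\circ$ given by $b(\sigma_a)=B(\zeta_n^{5a})-5B(\zeta_n^a)$. Restriction of functions to $H=\Gal(F_n/\Q(i))$ identifies $W_F^\circ$ with the local ring $\Z_2[H]$. By the distribution relation, $\sum_{\sigma\in H}b(\sigma)=-4B(i)=1$. So $b$ generates $W_F^\circ$, and the image contains $W_F^\circ$.

The same follows for any imaginary $F\subseteq F_n$. Indeed, the norm $U_{F_n}\to U_F$ corresponds to summation over the fibres of $\Gal(F_n/\Q)\to\Gal(F/\Q)$, which maps $W_{F_n}^\circ$ onto $W_F^\circ$.

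It remains to see that the constant in \eqref{even} takes all values in $\Z_2$. By local class field theory, $N_{F/\Q}(U_F)$ is the subgroup of $\Z_2^\times=\Omega$ fixing $F$. This subgroup has index $2r$ and does not contain $-1$. Its logarithm therefore has index $r$ in $4\Z_2$, that is, it equals $2[F:\Q]\Z_2$.

\medskip\noindent\emph{$p$ is odd, $F=F_n$ with $n\ge1$, and we take minus parts.} Put $I=\Theta_F(U_F^-)$. In the notation of Lemma \ref{image}, the function attached to $g$ is the Stickelberger element
$$\vartheta=\sum_{0<a<p^n,\ p\nmid a}\Bigl(\frac a{p^n}-\frac12\Bigr)\sigma_a^{-1}.$$
By the distribution relation, the functions attached to the other nontrivial elements of $C$ lie in $R_F\vartheta$. Since $\lambda$ is faithful, an element $x\in T(C)^-$ belongs to $T_0(C)$ as soon as $\beta(x)(\lambda)$ is integral. Consequently $I=R_F\cap R_F\vartheta$, the minus part of the $p$-adic Stickelberger ideal. By Stickelberger's theorem $I$ annihilates $\Cl(F)^-\otimes\Z_p$, and by Iwasawa's index formula $[R_F^-:I]$ is the order $h$ of this group [Ws, Theorems 6.10 and 6.19].

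The module $(U_F/E_F)^-=U_F^-/\langle\zeta_n\rangle$ is torsionfree and has the same rank as $I$. So $\Theta_F$ maps it isomorphically onto $I$.

For odd $k\not\equiv1$, the ideal $\ep_kI$ is generated by $\ep_k\vartheta$, by Remark \ref{stable}. The ideal $\ep_1I$ contains $\ep_1(\sigma_{1+p}-1-p)\vartheta$. This is a unit of the local ring $\ep_1R_F$, as $\omega$ takes it to $-\sum_{a=1}^{p-1}a\,\omega(a)^{-1}\equiv1\bmod p$. Hence $\ep_1I=\ep_1R_F$, the $\ep_1$-part of the class group is trivial, and $\Theta_F$ is bijective on $\ep_1$-parts.

We have also shown that $I=tR_F^-$ for a non-zero-divisor $t$ of $R_F^-$. Since $tA_F^-\subseteq(U_F/E_F)^-$, we obtain $t\,\Theta_F(A_F^-)\subseteq tR_F^-$. So $\Theta_F(A_F^-)\subseteq R_F^-=W_F^-$. (The same inclusion follows for the subfields of $F_n$, by extension of ideles.) Under Vandiver's conjecture, $A_F^-$ has rank $r$ and $r$ generators, hence is torsionfree. Then $\Theta_F$ is injective on $A_F^-$, and its image contains $I$ with index $h$. The image is therefore $R_F^-$. \qed

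\section{Proof of Proposition 4}

In this section $p=2$ and $F=\Q(\zeta_n+\zeta_n^{-1})$, $n\ge2$. The function $J$ fails to be a distribution only at $1$:
\begin{equation}\label{defect}
\sum_{\eta^{2^j}=\zeta}J(\eta)=J(\zeta)\ \text{ if }\zeta\ne1,\qquad\sum_{\eta^{2^j}=1}J(\eta)=j.
\end{equation}
So $J^-(\zeta)=J(\zeta)-J(\zeta^{-1})$ is a distribution.

Let $Q=\langle g,h\rangle$ be the generalized quaternion group in which $g$ has order $2^n$, $hgh^{-1}=g^{-1}$ and $h^2=g^{2^{n-1}}=z$. Let $\chi_0$ be its irreducible character with $\chi_0(g)=\zeta_n+\zeta_n^{-1}$. We compare the two homomorphisms
$$d:K(Q)\to U_F,\ \ d(u)=\Det u(\chi_0),\qquad k:K(Q)\to\F_2,\ \ k(u)=\kappa(\Gamma u)(\chi_0)\bmod2.$$

\begin{lem}\label{quat}
The map $d$ is surjective, and $k$ vanishes on its kernel.
\end{lem}

\begin{proof}
Let $K'\le K(Q)$ be generated by $SK_1(\Z_2Q)=\ker\Det$ and the images of the $K(\langle y\rangle)$, $y\in Q$. By Wall's theorem [O4, Theorem 7.3], the torsion subgroup of $K(Q)$ is $\pm Q^\ab\times SK_1(\Z_2Q)$. So $K'\supseteq\ker\Gamma$.

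We claim that $[K(Q):K']\le2$. Let $y\in Q$, and let $x=\sum c_iy^i$ be such that $\sum c_i$ and $m=\sum ic_i$ are even. Then $x-\frac m2(y-y^{-1})\in T_0(\langle y\rangle)$. As $y$ is conjugate to $y^{-1}$, this element has the same image in $T(Q)$ as $x$. Hence $\Gamma(K')$ contains all $2y$, all $y^2-1$, and all $y^i-y$ with $i$ odd. So $T(Q)/\Gamma(K')$ is killed by $2$ and generated by $1,g,h,gh$. Since $[T(Q):T_0(Q)]=8$, the claim follows.

Let $u\in K(\langle y\rangle)$. The restriction of $\chi_0$ to $\langle y\rangle$ is $\lambda+\lambda^{-1}$, where $\lambda$ has values in $\langle\zeta_n\rangle$. Put $\alpha=\lambda(u)\in U_{F_n}$ and $\rho=\theta_{J^-}\circ\log$. Proposition 2 gives $\rho(\alpha)=J^-[\Gamma u](\lambda)\in\Z_2$, so that
\begin{equation}\label{cyc}
d(u)=\alpha\bar\alpha,\qquad k(u)=\rho(\alpha)\bmod2.
\end{equation}
For $y=g$, every $\alpha\in U_{F_n}$ occurs. Thus $\rho$ is a homomorphism $U_{F_n}\to\Z_2$. It satisfies $\rho(\bar\alpha)=-\rho(\alpha)$, because $J^-$ is odd. By multiplicativity, every $u\in K'$ satisfies \eqref{cyc} for some $\alpha\in U_{F_n}$. In particular $d(K')$ is the group of norms from $U_{F_n}$, which has index $2$ in $U_F$ since $F_n/F$ is ramified at $2$.

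Next, $d(1+g+h)=3+\zeta_n+\zeta_n^{-1}$. Up to a Galois conjugation, the norm from one real layer to the next takes $t+\zeta_n+\zeta_n^{-1}$ to $t^2-2+\zeta_{n-1}+\zeta_{n-1}^{-1}$. So the norm of $d(1+g+h)$ to $\Q_2$ is a term of the sequence $3,7,47,\dots$, and is $\equiv3\bmod4$. Norms of units from $\Q_2(i)$ are $\equiv1\bmod4$. Hence $d(1+g+h)\notin d(K')$. It follows that $d$ is surjective and that $\ker d\subseteq K'$.

Finally let $d(u)=1$ and take $\alpha$ as in \eqref{cyc}. By Hilbert's Theorem 90, and because $1-\zeta_n$ is a uniformizer, $\alpha=(-\zeta_n)^j\gamma/\bar\gamma$ with $\gamma\in U_{F_n}$. Then $\rho(\alpha)=2\rho(\gamma)$, so $k(u)=0$.
\end{proof}

\noindent Define $s_F$ by $k=s_F\circ d$. To pass from $Q$ to other groups we need the restriction map of Oliver and Taylor [OT]. For $H\le G$ and $y\in G$, choose a coset $rH$ in each orbit of $\langle y\rangle$ on $G/H$, let $f_r$ be the length of that orbit, and put $\Res y=\sum_rr^{-1}y^{f_r}r\in T(H)$.

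\begin{lem}\label{res}
$\Gamma(\res u)=\Res(\Gamma u)$ for $u\in K(G)$. If $\psi$ is a symplectic character of $H$, then $\kappa(x)(\ind\psi)\equiv\kappa(\Res x)(\psi)\bmod2$ for all $x\in T(G)$.
\end{lem}

\begin{proof}
For any character $\psi$ of $H$, the eigenvalues of $y$ in $\ind\psi$ are all the $f_r$-th roots of the eigenvalues of the $r^{-1}y^{f_r}r$ in $\psi$. As $\ell$ is a distribution, $\ell[x](\ind\psi)=\ell[\Res x](\psi)$. The first assertion now follows from \eqref{logdet} and $\Det u(\ind\psi)=\Det(\res u)(\psi)$. The second follows from \eqref{defect}, because the eigenvalue $1$ has even multiplicity in a symplectic representation.
\end{proof}

\noindent Let $\chi\in\Irr^s(G)$ have $\Q(\chi)=F$. By Roquette's theorem $\chi=\ind_H^G\psi$, where $\psi$ is inflated from a faithful irreducible character of a generalized quaternion quotient of $H$ and $\Q(\psi)=F$. After a suitable choice of generators, this quotient is $Q$ and the character is $\chi_0$. Both $\Det$ and $\Gamma$ commute with the passage from $H$ to $Q$. So Lemma \ref{res} gives
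$$s_F(\Det u(\chi))=s_F(\Det(\res u)(\psi))\equiv\kappa(\Gamma\res u)(\psi)\equiv\kappa(\Gamma u)(\chi)\bmod2.$$

\noindent For the last assertion, apply this formula and Proposition 2 to the conjugates of $\chi_0$. They show that the image of $U_F/E_F^2$ contains the pair of functions $\sigma\mapsto(\beta(x)(\sigma\chi_0),\kappa(x)(\sigma\chi_0)\bmod2)$ for every $x\in T_0(Q)$. The choice $x=1+z$ gives $(-1,0)$. The choice $x=g+h+gh+z$ gives $(0,\delta)$, with $\delta$ the indicator function of $\sigma=1$. The image is Galois stable, so the map is surjective.

By Proposition 3, the kernel of its first component is $E_F/E_F^2$. This group has order at most $2^{[F:\Q]}$ and maps onto $\Map(\Gal(F/\Q),\F_2)$. So the map is injective too. \qed

\section{Proof of Proposition 5}

In this section $p$ is odd, and modules of units are written additively. The distribution relation for $\ell$ gives
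\begin{equation}\label{trace}
\Tr_{F_n/F_m}\ell(\zeta_n)=\ell(\zeta_m)\qquad(n\ge m\ge1).
\end{equation}

\begin{lem}\label{basis}
Let $F=F_n$, $n\ge1$. There is a unique $v_n\in\ep U_F$ with $\log v_n=\ep\,\ell(\zeta_n)$. It is a basis of $\ep U_F$ over $\ep R_F$, and the $v_n$ are norm-coherent. Under Vandiver's conjecture, $\ep_kE_F=L_kR_Fv_n$ for even $k\not\equiv0\bmod p-1$.
\end{lem}

\begin{proof}
The logarithm is injective on $\ep U_F$. By \eqref{logdet} and Remark \ref{stable} for the cyclic group of order $p^n$, its image is spanned by the $\ep\,\ell(\zeta)$, $\zeta\in\langle\zeta_n\rangle$. As $\ep\,\ell(1)=0$, this span is $\ep R_F\ell(\zeta_n)$, by \eqref{trace}. Comparing ranks shows that $v_n$ is a basis. Norm-coherence is \eqref{trace} again.

The last assertion is Iwasawa's theorem on cyclotomic units [Iw]; we check it in our normalization. Under Vandiver's conjecture the cyclotomic units have index prime to $p$ [Ws, Theorem 8.2]. So $\log\ep_kE_F=\ep_kR_F\log(1-\zeta_n)$. Write $\ep_k\log(1-\zeta_n)=a\,\ell(\zeta_n)$ with $a\in\ep_kR_F$.

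Let $\psi$ be a character of $\Gal(F/\Q)$ with $\psi(\ep_k)=1$, of conductor $p^m$; then $m\ge1$. Apply $\sum_\sigma\psi(\sigma)^{-1}\sigma$ to both sides. Both $\ell(\zeta_n)$ and $\log(1-\zeta_n)$ are trace-compatible, and $\ell(\zeta_m)-\zeta_m\in F_{m-1}$. Hence
$$\sum_{c\in(\Z/p^m)^\times}\psi(c)^{-1}\log(1-\zeta_m^c)=\psi(a)\sum_{c\in(\Z/p^m)^\times}\psi(c)^{-1}\zeta_m^c.$$
Leopoldt's formula [Ws, Theorem 5.18] now gives $\psi(a)=-L_p(1,\psi)$. So $-a$ is the image of $L_k$.
\end{proof}

\noindent The element $\xi$ of the \textsc{Theorem} is the image of $(v_n)_n$ in $X=\varprojlim A_{F_n}$. For $b\in R$ and $\chi\in\Irr(G)$ with $\Q(\chi)=F_n$, write $b_\chi=\sum_\sigma b(\sigma\chi)\sigma^{-1}\in R_{F_n}$.

\begin{lem}\label{kappa}
If $n\ge1$, then $\ep\,\ell[x](\chi)=\kappa(x)_\chi\log v_n$ for all $x\in T$.
\end{lem}

\begin{proof}
We may assume $x=g\in G$. Let $m(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $g$ in $\chi$. The function $m$ is invariant under $\Gal(\Q(\mu)/F_n)$, and $\kappa(g)(\sigma^{-1}\chi)=\sum_{j\ge1}m(\sigma\zeta_j)$. Fix $j\ge1$ and $M\ge n,j$. Using \eqref{trace} twice,
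$$\sum_{\sigma\in\Gal(F_n/\Q)}\!\!m(\sigma\zeta_j)\,\sigma\ell(\zeta_n)
=\sum_{\sigma\in\Gal(F_M/\Q)}\!\!m(\sigma\zeta_j)\,\sigma\ell(\zeta_M)
=\sum_{\sigma\in\Gal(F_j/\Q)}\!\!m(\sigma\zeta_j)\,\ell(\sigma\zeta_j).$$
Summing over $j$ gives $\kappa(g)_\chi\,\ell(\zeta_n)=\ell[g](\chi)-m(1)\ell(1)$, and $\ep$ kills the last term.
\end{proof}

\noindent The coinvariants of $X$ under $\Gal(\Q(\mu)/F_n)$ form the kernel of $A_{F_n}\to\Gal(\Q(\mu)/F_n)$, and $\ep$ kills the latter group. So $\ep A_{F_n}=\ep X\otimes_\Lambda R_{F_n}$ for $n\ge1$. For $n=0$ both sides are zero. Taking the product over the orbits of characters, we obtain an isomorphism $\ep X\otimes_\Lambda R\to\ep A$ which sends $\xi\otimes b$ to the class of $(b_\chi v_n)_\chi$, where $n$ is given by $\Q(\chi)=F_n$.

By Remark \ref{stable}, $\ep\log\Det K(G)=\ep\,\ell[T]$. So Lemma \ref{kappa} says that $\ep D$ consists of the classes of the $(b_\chi v_n)_\chi$ with $b\in N$. This is the first assertion.

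Under Vandiver's conjecture, $\ep_kA_F=\ep_k(U_F/E_F)$ for even $k$. For even $k\not\equiv0$, Lemma \ref{basis} then shows that $b\mapsto(b_\chi v_n)_\chi$ induces $\ep_kR/L_kR\simeq\ep_kA$. The second assertion follows. \qed

\section{Proof of the Theorem}

Let $\Theta:A\to W$ be the product of the maps $\Theta_{\Q(\chi)}$. Since $\sigma\Det u(\chi)=\Det u(\sigma\chi)$, Proposition 2 gives
$$\Theta(\Det u)=\beta(\Gamma u),\qquad\text{hence}\qquad\Theta(D)=S.$$

Let $p=2$. Propositions 3 and 4 provide an isomorphism $A\to W\oplus\Map(\Irr^s(G),\F_2)$ under which $\Det u$ goes to $(\beta(\Gamma u),\kappa(\Gamma u)\bmod2)$. As $\Gamma u$ runs through $T_0$, Proposition 1 yields 1.

Let $p$ be odd. By Remark \ref{stable}, $\cC\simeq A/D$ is the direct sum of its $\ep_k$-parts. Proposition 3 identifies the parts with $k=0,1$ with those of $W/S$, and Proposition 5 describes the sum of the others. This is 2.

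Under Vandiver's conjecture, Proposition 3 identifies the sum of the $\ep_0$-part and the minus part of $A/D$ with that of $W/S$, which is all of $W/S$. The remaining parts are given by Proposition 5. Finally, $\omega^k(L_k)=L_p(1,\omega^k)\equiv-B_k/k\bmod p$ for even $k$ with $2\le k\le p-3$. So $L_k$ is a unit of the local ring $\ep_k\Lambda$ unless $p\mid B_k$. This proves 3. \qed

\section{Proof of Theorem 6}

Now $G$ is any finite group, $T$ is the free abelian group on its conjugacy classes, and $R=\Map(\Irr(G),\Z)$. Put $\Phi_n(g)=g^n$; complex conjugation acts on $T$ as $\Phi_{-1}$. Let $\fO=\prod_\chi\mathcal O_{\Q(\chi)}$ be the maximal order of the centre of $\Q G$. The map $g\mapsto(\chi(g))_\chi$ embeds $T$ in $\fO$ with finite index.

Write $a\sim b$ if $a^2/b^2$ is a power of $2$. Products over $F$ run through the imaginary factors $\Q(\chi)$ of the centre. Such an $F$ has real subfield $F^+$, relative class number $h_F^-$, and $w_F$ roots of unity. Put $L(s)=\prod_F\zeta_F(s)/\zeta_{F^+}(s)$. For a prime $p$, let $P_p^{-1}$ be the Euler factor of $L(s)$ at $p$ and $s=1$, and let
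$$P_p'=\det(1-\tfrac1p\Phi_p\mid\Q\otimes T^-).$$
By Brauer's permutation lemma, the Galois representations $\Q\otimes T$ and $\Q\otimes R$ are isomorphic. So $L(s)$ has the Euler factor $\det(1-p^{-s}\Phi_p\mid\Q\otimes T^-)^{-1}$ at every $p\nmid|G|$. We show that both sides of the formula are $\sim|G^\ab|\cdot\Delta$, where
$$\Delta=[\fO^-:T^-]\ \prod_F\frac{h_F^-}{w_F}\ \prod_{p\,\mid\,|G|}\frac{P_p}{P'_p}.$$

\begin{lem}\label{local}
Let $i_p$ be the $p$-part of $[\fO^-:T^-]$. Then $\bigl|(\fO_p^\times/\Det K_1(\Z_pG))^-\bigr|\sim i_p\,P_p/P_p'$.
\end{lem}

\begin{proof}
We first compare prime-to-$p$ parts. Let $\Bbbk$ be a finite product of finite fields of characteristic $p$, with an involution, and let $\Sigma=\Hom(\Bbbk,\bar\F_p)$. The character group of $\Bbbk^\times$ is $\Z[\Sigma]/(p-\mathrm{Frob})$, so
$$|(\Bbbk^\times)^-|\sim\det(p-\mathrm{Frob}\mid\Q[\Sigma]^-).$$
For $\Bbbk=\fO_p/\rad\fO_p$ this determinant is $p^fP_p$, with $f=\dim\Q[\Sigma]^-$.

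As $SK_1(\Z_pG)$ is a $p$-group, the prime-to-$p$ part of $\Det K_1(\Z_pG)$ is $\Bbbk^\times$ for $\Bbbk$ the centre of $\F_pG/\rad\F_pG$. In this case $\Sigma$ is the set of irreducible Brauer characters. The Brauer character table allows us to replace $\Sigma$ by the set of $p$-regular classes and $\mathrm{Frob}$ by $\Phi_p$. Since $\Phi_p$ is nilpotent modulo the span of these classes, the determinant is $p^{f'}P'_p$ for some $f'$. This gives the prime-to-$p$ part of the assertion, which is all there is to prove for $p=2$.

Let $p$ be odd. Measure $\Q_p\otimes\fO^-$ so that $\fO_p^-$ has volume $1$. For an open subgroup $Y$ of the minus part $U^-$ of the principal units of $\fO_p$, put $v(Y)=|Y_{\mathrm{tors}}|\cdot\mathrm{vol}(\log Y)$. Then $[U^-:Y]=v(U^-)/v(Y)$. The filtration by powers of the radical shows that $v(U^-)=p^{-f}$, which is the $p$-part of $P_p$.

Let $K$ be the pro-$p$ part of $\Det K_1(\Z_pG)$. Let $G_r$ be the set of $p$-regular elements, with $G$ acting by conjugation, and let $g_r$ be the $p$-regular part of $g$. The group $M=H_1(G,\Z_p[G_r])$ is finite, and $\Phi_p$ acts on it through the coefficients. By [O4, Theorem 12.9], $\Gamma=(1-\frac1p\Phi_p)\Log$ maps $K$ into $\Z_p\otimes T$, and
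$$\ker\Gamma\simeq\ker(1-\Phi_p\mid M),\qquad\operatorname{coker}\Gamma\simeq\operatorname{coker}(1-\Phi_p\mid M).$$
The first isomorphism comes from the Dennis trace to $H_1(G,\Z_pG)$ followed by $g\mapsto g_r$, and the second from $g\mapsto g\otimes g_r$. Under both, complex conjugation becomes $-1$ times the involution of $M$ induced by inversion on $G_r$. So the kernel and cokernel of $\Gamma:K^-\to\Z_p\otimes T^-$ have the same order. The kernel is the torsion subgroup of $K^-$, and therefore $|P'_p|_p\cdot v(K^-)=\mathrm{vol}(\Z_p\otimes T^-)=i_p^{-1}$. Hence $[U^-:K^-]$ is the $p$-part of $i_pP_p/P'_p$.
\end{proof}

\noindent The idelic description of the class group gives the exact sequence
$$0\to(\Det K_1(\Z G))^-\to(\fO^\times)^-\to\prod_{p\,\mid\,|G|}(\fO_p^\times/\Det K_1(\Z_pG))^-\to\Cl(\Z G)^-\to\prod_F\Cl(F)^-\to0.$$
Its second term is the group of roots of unity of odd order in $\fO$. By Wall's theorem [O4, Theorem 7.4], the torsion subgroup of $\Det K_1(\Z G)$ is $\pm G^\ab$, so the first term is the odd part of $G^\ab$. With Lemma \ref{local} we get $|\Cl(\Z G)^-|\sim|G^\ab|\cdot\Delta$.

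\medskip\noindent The determinant in Theorem 6 is, up to $\sim$, that of $\beta:\Q\otimes T^-\to\Q\otimes R^-$ with respect to $\Z[\frac12]$-bases of $T^-$ and $R^-$. Consider the operator $Z(s)=\sum_{n\ge1}n^{-s}\Phi_n$ on $\mathbb R\otimes T^-$. There $\Phi_n$ is periodic and odd in $n$, so the series converges for $s>0$. Its Euler product for $s>1$ shows that
$$\det Z(1)=L(1)\prod_{p\,\mid\,|G|}P_p/P_p'.$$
For $x\in T^-$, the contributions of the eigenvalue $1$ to $\beta(x)$ cancel. The Fourier series $t-\frac12=-\sum_{n\ge1}\sin(2\pi nt)/\pi n$, valid for $0<t<1$, therefore gives
$$\beta(x)(\chi)=\frac i\pi\,\chi(Z(1)x).$$
The map $x\mapsto(i\chi(x))_\chi$ has determinant $\sim[\fO^-:T^-]\prod_F|d_F/d_{F^+}|^{1/2}$, where $d$ denotes the discriminant. The analytic class number formula reads
$$L(1)\sim\pi^r\prod_F\frac{h^-_F}{w_F}\,|d_F/d_{F^+}|^{-1/2}.$$
Multiplying, we find $\det\beta\sim\Delta$. Both sides of the asserted formula are rational, so they agree up to a power of $2$. \qed

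\section*{Appendix}

Let $G$ be elementary abelian of order $q=p^d$, $d\ge1$, with $p$ odd and satisfying Vandiver's conjecture. Let $c(s)$ be the coefficient of $t^s$ in $(1+t+\dots+t^{p-1})^d$, and write $s=k+j(p-1)$ with $0\le k\le p-2$. Then
$$\cC\simeq\bigoplus_{s=0}^{d(p-1)}(\Z/p^{a(s)})^{c(s)},\qquad
a(s)=\begin{cases}\max(0,j-1)&k=0,1,\\ j+v_p(B_{1,\omega^{-k}})&k\ge3\text{ odd},\\ \min(j,v_p(L_p(1,\omega^k)))&k\ge2\text{ even}.\end{cases}$$

To see this, identify $G$ with $\F_q$ and let $y\in\F_q$ index the character $g\mapsto\zeta_1^{\Tr(gy)}$. Extend scalars to the unramified ring $\Z_p[\mu_{q-1}]$ and decompose $T$ and $R$ under $\F_q^\times$, whose Teichm\"uller character we also call $\omega$.

For $0<m<q-1$, a component of $T$ is spanned by $x_m=\sum_{g\ne0}\omega(g)^{-m}[g]$, and the corresponding component of $R$ by the function $\omega^m$. Let $s=k+j(p-1)$ be the sum of the $p$-adic digits of $m$. By Stickelberger's congruence, the Gauss sum $\tau_m$ of $\omega^{-m}$ over $\F_q$ has valuation $s/(p-1)$. If $k\ne0$, then
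$$\kappa(x_m)=\frac{\tau_m}{\tau'_k}\,\omega^m,\qquad\beta(x_m)=B_{1,\omega^{-k}}\,\kappa(x_m),$$
where $\tau'_k$ is the Gauss sum of $\omega^{-k}$ over $\F_p$. The quotient $\tau_m/\tau_k'$ has valuation $j$, and $v_p(B_{1,\omega^{-1}})=-1$. If $k=0$, then $\beta(x_m)=-\frac{p-1}{2p}\tau_m\,\omega^m$.

The $\F_q^\times$-invariant component has rank $2$. There $S$ is spanned by $(1,1)$ and $(q,q/p)$, with quotient $\Z/p^{d-1}$; this accounts for $s=0$ and $s=d(p-1)$. Since $S=R\cap\beta(T)$, part 3.\ of the \textsc{Theorem} gives the stated formula.

For instance, if $p=37$ and $d=2$, the plus part of $\cC$ is $(\Z/37)^6$. One factor is the Artin cokernel, and $c(68)=5$ factors come from $37\mid B_{32}$.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{15mm}\setlength{\labelwidth}{13mm}\setlength{\itemsep}{0pt}}
\item[{[BB]}] Bley, W.\ and Boltje, R., \emph{Computation of locally free class groups.} Algorithmic Number Theory, Lecture Notes in Computer Science \textbf{4076}, Springer (2006), 72--86
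\item[{[CO]}] Carlitz, L.\ and Olson, F.R., \emph{Maillet's determinant.} Proc.\ Amer.\ Math.\ Soc.\ \textbf{6} (1955), 265--269
\item[{[CR]}] Curtis, C.W.\ and Reiner, I., \emph{Methods of Representation Theory, II.} Wiley (1987)
\item[{[Fo]}] Ford, C.E., \emph{Characters of $p$-groups.} Proc.\ Amer.\ Math.\ Soc.\ \textbf{101} (1987), 595--601
\item[{[Fr]}] Fr\"ohlich, A.,\\
1.\ \emph{On the classgroup of integral grouprings of finite abelian groups, I, II.} Mathematika \textbf{16} (1969), 143--152, and \textbf{19} (1972), 51--56\\
2.\ \emph{Locally free modules over arithmetic orders.} J.\ reine angew.\ Math.\ \textbf{274/275} (1975), 112--124
\item[{[FKW]}] Fr\"ohlich, A., Keating, M.E.\ and Wilson, S.M.J., \emph{The class groups of quaternion and dihedral $2$-groups.} Mathematika \textbf{21} (1974), 64--71
\item[{[Ga]}] Galovich, S., \emph{The class group of a cyclic $p$-group.} J.\ Algebra \textbf{30} (1974), 368--387
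\item[{[HHO]}] Hart, W., Harvey, D.\ and Ong, W., \emph{Irregular primes to two billion.} Math.\ Comp.\ \textbf{86} (2017), 3031--3049
\item[{[Iw]}] Iwasawa, K., \emph{On some modules in the theory of cyclotomic fields.} J.\ Math.\ Soc.\ Japan \textbf{16} (1964), 42--82
\item[{[KM]}] Kervaire, M.A.\ and Murthy, M.P., \emph{On the projective class group of cyclic groups of prime power order.} Comment.\ Math.\ Helv.\ \textbf{52} (1977), 415--452
\item[{[Mc]}] McCulloh, L.R.,\\
1.\ \emph{A class number formula for elementary-abelian-group rings.} J.\ Algebra \textbf{68} (1981), 443--452\\
2.\ \emph{Galois module structure of abelian extensions.} J.\ reine angew.\ Math.\ \textbf{375/376} (1987), 259--306
\item[{[O]}] Oliver, R.,\\
1.\ \emph{Class groups of cyclic $p$-groups.} Mathematika \textbf{30} (1983), 26--57\\
2.\ \emph{$D(\Z[G])^+$ and the Artin cokernel.} Comment.\ Math.\ Helv.\ \textbf{58} (1983), 291--311\\
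3.\ \emph{Projective class groups of integral group rings: a survey.} Lecture Notes in Math.\ \textbf{1142}, Springer (1985), 211--232\\
4.\ \emph{Whitehead Groups of Finite Groups.} London Math.\ Soc.\ Lecture Note Series \textbf{132}, Cambridge (1988)
\item[{[OT]}] Oliver, R.\ and Taylor, L.R., \emph{Logarithmic descriptions of Whitehead groups and class groups for $p$-groups.} Mem.\ Amer.\ Math.\ Soc.\ \textbf{76}, no.\ 392 (1988)
\item[{[Ro]}] Roquette, P., \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen.} Arch.\ Math.\ \textbf{9} (1958), 241--250
\item[{[Ul]}] Ullom, S., \emph{Fine structure of class groups of cyclic $p$-groups.} J.\ Algebra \textbf{49} (1977), 112--124
\item[{[Ws]}] Washington, L.C., \emph{Introduction to Cyclotomic Fields.} 2nd edition, Graduate Texts in Math.\ \textbf{83}, Springer (1997)
\end{list}

\end{document}
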